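\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\reg}{\mathrm{reg}}

\title{Rounding of valuations and the size of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{log discrepancy, valuation, termination of flips}
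\subjclass[2020]{14E30, 14B05, 14E18}

\begin{document}

\begin{abstract}
On an lc pair of dimension $n$, every quasi-monomial valuation is dominated by an integral divisorial valuation whose log discrepancy is larger by at most $n$. The constant is optimal. The proof counts holomorphic annuli that degenerate to a node. The same count shows, in every dimension and with no positivity assumption, that a sequence of klt flips with rational boundary terminates whenever its log discrepancies converge uniformly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$, and $A_{X,\Delta}$ denotes the log discrepancy. For valuations $v$ and $w$ centered on $X$, we write $w\geq v$ if $w(\mathfrak a)\geq v(\mathfrak a)$ for every nonzero ideal sheaf $\mathfrak a\subset\OO_X$.

Our main results are the next two theorems.

\begin{thm}[Rounding]\label{thm-round}
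Let $(X,\Delta)$ be an lc pair of dimension $n$, and let $v$ be a nontrivial quasi-monomial valuation centered on $X$. Then there are a prime divisor $E$ over $X$ and $m\in\Z_{>0}$ such that
$$m\cdot\ord_E\geq v\qquad\text{and}\qquad m\cdot A_{X,\Delta}(E)\leq A_{X,\Delta}(v)+n.$$
\end{thm}

\begin{thm}[Termination under uniform convergence]\label{thm-flips}
Let $(X_0,\Delta_0)$ be a projective klt pair of dimension $n$ with $\Delta_0$ a $\Q$-divisor. Suppose that
$$(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow\cdots$$
is an infinite sequence of flips, and put $A_i:=A_{X_i,\Delta_i}$. Then there is $\delta>0$ with the following property. For every $i$ there are $j>i$ and a prime divisor $E$ over $X_0$ such that
$$A_i(E)+\delta\leq A_j(E)\leq \frac n2.$$
\end{thm}

\subsection{Comparison with previous results}

Hashizume \cite{hashizume} proved that every MMP terminates for a projective klt pair $(X,\Delta)$ with $\Delta$ or $K_X+\Delta$ big. His proof builds on \cite{bchm} and on the bound for Cartier indices of Han--Qi--Zhuang \cite{hqz}. Earlier results in dimension at most five are in \cite{hlz}. Without positivity assumptions, termination for lc fourfolds with rational boundary is the subject of \cite{openai}.

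In arbitrary dimension, Shokurov \cite{shokurov} reduced termination to two conjectures on minimal log discrepancies (mld): lower semicontinuity and the ascending chain condition (ACC). The first was recently proved by Landi \cite{landi}; see also \cite{liu}. The role of the second is to rule out infinitely many, ever smaller increases of log discrepancies.

Our aim was to remove the bigness assumption from \cite{hashizume}. \emph{We do not achieve this: neither full termination nor the ACC is proved here.} What Theorem \ref{thm-flips} shows, without the ACC, is that small increases alone cannot sustain an infinite sequence. Increases of a fixed size must keep accumulating, and they must do so below the level $n/2$.

Theorem \ref{thm-round} is a local statement. On $\C^n$, a monomial valuation can be rounded by rounding up its $n$ weights. Doing this on a log resolution gives an error that depends on the resolution, hence on both $X$ and $v$. The theorem says that the error $n$ is always enough. Applied to a very small multiple of a valuation centered at a point, it gives the bound $\mld\leq n$, which was conjectured by Shokurov and proved in \cite{landi}. We know no reference for Theorem \ref{thm-round} even when $X$ is smooth. In that case it is related to the description of log discrepancies by jets in \cite{mustata} and \cite{elm}.

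\subsection{Strategy of the proof}

Both theorems follow from Proposition \ref{prop-key}. For an integral divisorial valuation $V$ on a $\Q$-factorial klt variety, it gives integral valuations $v',v''\geq V/2$ with
$$A_X(v')+A_X(v'')\leq A_X(V)+n,$$
and it controls their values modulo $\Z$. For $V=0$, this extends the familiar inequality $\operatorname{age}(g)+\operatorname{age}(g^{-1})\leq n$ from quotient singularities to klt singularities.

We consider holomorphic maps from the annulus $uv=\tau^2$ to $X$ that have contact $V$ at the point $(\tau,\tau)$ and otherwise avoid the singular locus. As $\tau\to0$, the dimension of this family cannot drop. The orders of contact of the two branches at the node are $v'$ and $v''$, and comparing dimensions gives the inequality. To construct the family, we show that suitable finite covers of arcs can be pushed off the singular locus. This uses the existence of very free curves in the smooth locus of a klt Fano variety, due to Xu \cite{xu} and Chen--Tseng \cite{chen-tseng}.

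Several ideas are borrowed. Families of holomorphic discs on singular spaces were studied by Koll\'ar--N\'emethi \cite{kn}. Our reduction to finitely many parameters is modeled on Drinfeld's proof \cite{drinfeld} of the Grinberg--Kazhdan theorem. Rational curves in the fibers of divisors contracted by an MMP are used in \cite{xu} in a way close to Section \ref{sec-smooth}. Li--Zhou \cite{li-zhou} used orbifold rational curves to bound the mld of Fano cones.

\subsection{Corollaries and applications}

\subsubsection{Thresholds}
Many invariants are defined by a supremum over all divisors. Theorem \ref{thm-round} approximates them by divisors of bounded log discrepancy, with an error that depends only on the dimension and the bound.

\begin{cor}\label{cor-threshold}
Let $(X,\Delta)$ be a klt pair of dimension $n$. Let $\Phi$ be a nonnegative function on positive real multiples of divisorial valuations over $X$, such that $\Phi(tv)=t\Phi(v)$, and $\Phi(w)\geq\Phi(v)$ whenever $w\geq v$. Then, for every $M>n$,
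$$\sup_{A_{X,\Delta}(E)\leq M}\frac{\Phi(\ord_E)}{A_{X,\Delta}(E)}\ \geq\ \Bigl(1-\frac nM\Bigr)\sup_{E}\frac{\Phi(\ord_E)}{A_{X,\Delta}(E)}.$$
\end{cor}

For suitable $\Phi$, the supremum on the right is the inverse of the lc threshold of a graded sequence of ideals \cite{jm}, of an $\alpha$- or $\delta$-invariant \cite{bj}, or of the $n$-th root of a local volume \cite{lx}.

\subsubsection{Finiteness of small models}
The uniform klt condition of \cite{hashizume} can therefore be checked on divisors of log discrepancy at most $n+1$.

\begin{cor}\label{cor-finite}
Let $Y_0$ be a projective $\Q$-factorial klt variety of dimension $n$, and let $L$ be a big $\Q$-divisor on it. Let $\mathfrak F$ be a set of small birational maps $\psi\colon Y_0\dashrightarrow Y$ to projective $\Q$-factorial klt varieties, containing the identity. Suppose that there is $C>0$ such that
$$\ord_E(\psi_*G)\leq C\cdot A_Y(E)$$
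for all $\psi\in\mathfrak F$, all $G\in|L|_\R$, and all $E$ with $A_Y(E)\leq n+1$. Then $\mathfrak F$ is finite up to isomorphisms compatible with the markings.
\end{cor}

\subsubsection{Size of flips}
Define the \emph{size} of the $i$-th flip to be
$$\theta_i:=\sup_E\frac{A_{i+1}(E)-A_i(E)}{A_i(E)}.$$

\begin{cor}\label{cor-size}
A sequence of flips of a projective klt pair with rational boundary terminates if $\sum_i\theta_i<\infty$.
\end{cor}

\subsection{Organization of the paper}
Section \ref{sec-pre} fixes notation and states the results we quote. Section \ref{sec-patch} contains a patching lemma for holomorphic maps. Section \ref{sec-smooth} treats the smoothing of arcs, and Section \ref{sec-annuli} the degeneration of annuli. The statements above are proved in Section \ref{sec-main}. Section \ref{sec-exam} discusses sharpness and what is missing for full termination.

\section*{AI disclosure}
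This paper was written by an AI system. It has not been refereed.

\section{Preliminaries}\label{sec-pre}

\subsection{Definitions}
For singularities of pairs we follow \cite{km}. Boundaries are always effective.

\begin{defn}[Valuations]
A valuation centered on $X$ is \emph{integral} if it equals $m\cdot\ord_E$ for a prime divisor $E$ over $X$ and $m\in\Z_{\geq0}$. Its log discrepancy is $mA_{X,\Delta}(E)$. The trivial valuation is allowed.

A valuation is \emph{quasi-monomial} if it is monomial, with weights $\alpha_l\geq0$, at the generic point of a stratum of a log resolution $(W,\sum E_l)$. Its log discrepancy is $\sum\alpha_lA_{X,\Delta}(E_l)$.

If $v$ and $w$ are centered on an affine open subset $U$ of a birational model over $X$, and $w(g)\geq v(g)$ for all $g\in\OO(U)$, then $w\geq v$ on $X$.
\end{defn}

\begin{defn}[Flips]
A \emph{flip} is a diagram $X\to Z\leftarrow X^+$ of small projective birational morphisms of normal varieties, not isomorphisms, such that $-(K_X+\Delta)$ and $K_{X^+}+\Delta^+$ are ample over $Z$. By the negativity lemma, $A_{X,\Delta}(E)\leq A_{X^+,\Delta^+}(E)$. The inequality is strict exactly when the center of $E$ lies in the flipping locus, or equivalently in the flipped locus \cite[Lemma 3.38]{km}.
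\end{defn}

\subsection{Known and basic results}

\begin{thm}[{\cite{xu}, \cite[Corollary 6.2]{chen-tseng}}]\label{thm-free}
The smooth locus of a positive-dimensional projective klt variety with ample anticanonical divisor contains a very free rational curve.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{landi}}]\label{thm-lsc}
For a pair $(X,\Delta)$, the function $x\mapsto\mld_x(X,\Delta)$ on closed points is lower semicontinuous.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{hashizume}}]\label{thm-hashizume}
Let $\mathfrak F$ be a set of small birational maps $\psi\colon Y_0\dashrightarrow Y$ between projective $\Q$-factorial varieties, with $Y_0$ fixed, containing the identity. Suppose that for each effective $\R$-divisor $L'$ on $Y_0$ there is a rational $\alpha>0$ such that $(Y,2\alpha\psi_*G)$ is klt for all $G\in|L'|_\R$ and $\psi\in\mathfrak F$. Then $\mathfrak F$ is finite up to isomorphisms compatible with the markings.
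\end{thm}

Of these three theorems, only the first is used for Theorem \ref{thm-round}. We need it in the following orbifold form.

\begin{lem}\label{lem-orbifold}
Let $(G,B)$ be a projective klt pair with $\dim G>0$, $B=\sum(1-\frac1{m_l})D_l$, and $-(K_G+B)$ ample. Let $G^\circ\subset G$ be a smooth open subset whose complement has codimension at least two and on which $\sum D_l$ is smooth. Let $\mathcal G\to G^\circ$ be the root stack of order $m_l$ along $D_l$. Then there is a morphism $c\colon\PP^1\to\mathcal G$ such that $c^*T_{\mathcal G}$ is ample.
\end{lem}

\begin{proof}
Replace $G$ by a small $\Q$-factorialization, and choose $\Theta\geq0$ such that $(G,B+\Theta)$ is klt and $-(K_G+B+\Theta)$ is ample. Put $L:=\sum D_l/m_l$ and
$$p\colon P:=\operatorname{Proj}_G\bigoplus_{a_1,\dots,a_4\geq0}\OO_G(\lfloor(a_1+a_2)L\rfloor)\,t_1^{a_1}\cdots t_4^{a_4}\longrightarrow G.$$
Locally over $G$ we have $P=(G'\times\PP^3)/\mu_r$. Here $G'\to G$ is the cyclic cover defined by $L$, and $K_{G'}$ is the pullback of $K_G+B$. The group acts on $\PP^3$ with weights $(1,1,0,0)$, so the action is free in codimension one.

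Let $H$ be the sum of the four coordinate divisors. It is $p$-ample, and $K_P+H=p^*(K_G+B)$. For $0<\epsilon\ll1$, the pair $(P,(1-\epsilon)H+p^*\Theta)$ is klt and its anti-log canonical divisor $\epsilon H-p^*(K_G+B+\Theta)$ is ample. So $P$ is of Fano type. By \cite{bchm}, it has a birational contraction to its anticanonical model $P'$, which is a klt Fano variety.

Outside a subset of codimension two, $P$ is an open substack of a $\PP^3$-bundle over $\mathcal G$. Hence there is an open subset $P''\subset P'_{\reg}$, whose complement in $P'$ has codimension at least two, with a smooth morphism $P''\to\mathcal G$. A general deformation of the curve given by Theorem \ref{thm-free} lies in $P''$ \cite[II.3.7]{kollar-rc}. Let $c$ be its composition with $P''\to\mathcal G$. Then $c^*T_{\mathcal G}$ is a quotient of an ample bundle.
\end{proof}

The next lemma is Shokurov's argument \cite{shokurov}. We include it in the form that we use.

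\begin{lem}\label{lem-shokurov}
In an infinite sequence of flips as in Theorem \ref{thm-flips}, the rational numbers $A_i(E)$ have no common denominator.
\end{lem}

\begin{proof}
Suppose that they have one. Let $\Lambda_i\subset X_i$ and $\Lambda_i^+\subset X_{i+1}$ be the flipping and flipped loci. Let $a_i$ be the minimum of $A_i(E)$ over all $E$ centered in $\Lambda_i$. By Theorem \ref{thm-lsc}, $a_i\leq n$. After discarding finitely many flips, there is $a$ such that $a_i\geq a$ for all $i$, with equality infinitely often. Choose $d$ such that, for infinitely many $i$, the value $a_i=a$ is attained by a divisor whose center has dimension $d$.

Let $Z_i\subset X_i$ be the closure of the set of $d$-dimensional points with mld at most $a$. For a nongeneric point $\xi$ and a general closed point $x$ of its closure, we have $\mld_x=\mld_\xi+\dim\xi$ \cite[Proposition 2.1]{ambro}. Together with Theorem \ref{thm-lsc}, this gives
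$$\mld_\xi(X_i,\Delta_i)\leq a+d-\dim\xi\qquad(\xi\in Z_i,\ \dim\xi<n).$$
Hence $\dim(Z_i\cap\Lambda_i)\leq d$, with equality infinitely often. Also $\dim(Z_{i+1}\cap\Lambda_i^+)<d$, because otherwise $a_i<a$.

We have $Z_i\setminus\Lambda_i\cong Z_{i+1}\setminus\Lambda_i^+$. Let $\rho_i$ be the rank of the span of algebraic cycles in $H_{2d}(Z_i,\Q)$. The localization sequence in Borel--Moore homology gives $\rho_{i+1}\leq\rho_i$. The inequality is strict when $\dim(Z_i\cap\Lambda_i)=d$, since a subvariety of a projective variety has nonzero class. This cannot happen infinitely often.
\end{proof}

\section{Patching of holomorphic maps}\label{sec-patch}

In this section we show that local deformations of a holomorphic curve can be realized simultaneously.

\begin{setup}\label{setup}
Let $X$ be a normal affine variety of dimension $n$, and let $\pi\colon X\to\C^n$ be a finite surjective morphism. Fix a nonzero polynomial $h$ such that $\pi$ is \'etale over $\{h\neq0\}$ and the vector fields $h\,\partial/\partial x_l$ lift to vector fields $\xi_l$ on $X$. A high power of any nonzero polynomial vanishing on the branch locus will do. We also write $h$ for $h\circ\pi$.

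We use two kinds of choices. First, given a point of $X_{\reg}$, a general projection allows us to take $h$ nonzero at that point. Second, given a resolution $W\to X$ and a divisor on $W$, we can take $h$ such that the $\xi_l$ lift to $W$ and vanish along the divisor.

For $x$ in a compact set and small $t\in\C^n$, let $x*t$ be the image of $x$ under the time-one flow of $\sum t_l\xi_l$. The flow preserves $X_{\reg}$ and $\{h=0\}$. Its Taylor expansion gives
$$\pi(x*t)=\pi(x)+h(x)\,\psi(\pi(x),t),\qquad \psi(\cdot,0)=0,\qquad \partial_t\psi(\cdot,0)=\mathrm{id}.$$
Let $f$ be a holomorphic map into a fixed compact subset of $X$, and let $\theta$ be a uniformly small holomorphic map to $\C^n$ on the same domain. By the implicit function theorem, there is a small $t$, holomorphic in $(f,\theta)$, with
\begin{equation}\label{eq-flow}
\pi(f*t)=\pi f+h(f)\,\theta .
\end{equation}
\end{setup}

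\begin{lem}\label{lem-patch}
Let $\Omega\subset\C$ be a bounded domain, and let $f$ be a holomorphic map from a neighborhood of $\overline\Omega$ to $X$. Suppose that the zeros of $h(f)$ in $\overline\Omega$ are finitely many points $p_1,\dots,p_r\in\Omega$. For each $j$, let $g_{j,k}$ be holomorphic maps to $X$ that converge uniformly to $f$ on a disc about $p_j$ as $k\to\infty$.

Then there are smaller discs $D_j\ni p_j$ and, for large $k$, holomorphic maps $f_k$ converging uniformly to $f$ on $\overline\Omega$, such that $f_k=g_{j,k}*t_{j,k}$ on $D_j$ with $t_{j,k}\to0$, and $h(f_k)\neq0$ outside the $D_j$.
\end{lem}

\begin{proof}
Let $e_j$ be the order of $h(f)$ at $p_j$. On a small disc $D_j$, the Weierstrass polynomial of $h(g_{j,k})$ converges to $(\zeta-p_j)^{e_j}$. By interpolation, there are $\C^n$-valued polynomials $P_k\to0$ of degree less than $\sum e_j$ such that
$$\pi f+P_k=\pi g_{j,k}+h(g_{j,k})\,\theta_{j,k}\qquad\text{on }D_j$$
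with $\theta_{j,k}$ holomorphic. The maximum principle gives $\theta_{j,k}\to0$. By \eqref{eq-flow}, the map $\pi f+P_k$ lifts on $D_j$ to a map $g_{j,k}*t_{j,k}$. Away from the $p_j$ it has a unique lift close to $f$, because $\pi$ is \'etale there. These lifts agree on overlaps.
\end{proof}

\begin{defn}
A holomorphic germ $(\C,0)\to X$ whose image is not contained in $\operatorname{Sing}X$ is \emph{smoothable} if, on some disc about $0$, it is a uniform limit of holomorphic maps into $X_{\reg}$.
\end{defn}

Lemma \ref{lem-patch} and a diagonal argument give the following.

\begin{cor}\label{cor-limit}
Let $f$ be a holomorphic map from a disc to $X$ with image not contained in $\operatorname{Sing}X$. If $f$ is a uniform limit of maps all of whose germs are smoothable, then all germs of $f$ are smoothable.
\end{cor}

\section{Smoothing of arcs}\label{sec-smooth}

In this section $X$ is an affine $\Q$-factorial klt variety.

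Let $Y\to X$ be a birational morphism and $F\subset Y$ a prime divisor. A germ $\gamma\colon(\C,0)\to Y$ is \emph{of type $(F,k)$} if the following hold: $Y$ and $F$ are smooth at $\gamma(0)\in F$; near this point $Y\to X$ is an open immersion outside $F$; and $\gamma^*F$ has order $k$.

\begin{thm}\label{thm-smooth}
For every prime divisor $F$ over $X$, there is $e(F)\in\Z_{>0}$ such that every germ of type $(F,k)$ with $e(F)\mid k$ defines a smoothable germ in $X$.
\end{thm}

\begin{proof}
If $F$ is not exceptional, then $Y\to X$ is quasi-finite at a general point of $F$, and such a point maps to $X_{\reg}$. So $e(F)=1$ works by Step \ref{sa1}. We may therefore assume in the later steps that $F$ is exceptional.

\begin{stepa}\label{sa1}
It is enough to treat germs of type $(F,e)$, for one integer $e$, on one model $Y$, with $\gamma(0)$ in a dense open subset of $F$.

Indeed, write a germ of type $(F,k)$ with $e\mid k$ in local coordinates as $(\zeta^k\cdot\text{unit},\gamma_2,\dots,\gamma_n)$. Replace $\zeta^k$ by $\prod(\zeta-c_j)^e$ with distinct small $c_j$, and add small general constants to the other coordinates. The new disc meets $F$ at general points, with order $e$. Any two models containing $F$ are isomorphic near such points. Now apply Corollary \ref{cor-limit}.
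\end{stepa}

\begin{stepa}
In this step we set up an induction and find rational curves.

Let $W\to X$ be a projective log resolution on which $F$ appears, with reduced exceptional divisor $\Sigma$. Put $N:=\sum_{E\subset\Sigma}A_X(E)E$. Then $K_W+\Sigma\equiv_XN$, and $(W,\Sigma-\epsilon N)$ is klt for small $\epsilon>0$. By \cite{bchm}, a $(K_W+\Sigma)$-MMP over $X$ with scaling terminates. It contracts every component of $\Sigma$. We prove the theorem for all these components, by descending induction on the order in which they are contracted.

Thus let $(Y,F+\sum_{i=1}^rF_i)$ be a $\Q$-factorial dlt pair in this MMP, let $Y\to Y'$ be the contraction of $F$, and assume the theorem for the $F_i$. Since $X$ is $\Q$-factorial, $Y\to X$ is an open immersion outside $F+\sum F_i$. Choose a large integer $M$ divisible by all $e(F_i)$. Then $(Y,F+(1-\frac1M)\sum F_i)$ is plt, and its anti-log canonical divisor is ample over $Y'$. Its different on $F$ has the form $B=\sum(1-\frac1{m_l})D_l$.

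At a codimension-two point of $Y$ lying on $F$, the dlt pair is either simple normal crossing or a cyclic quotient of a smooth pair with boundary $F$ \cite[\S3.3]{kollar-sing}. Hence there is an open set $U\subset Y$ with the following properties.
\begin{itemize}
\item $F\setminus U$ has codimension at least two in $F$.
\item $U\setminus F$ is smooth, and the $F_i\cap U$ are smooth and disjoint.
\item The variety
$$\widetilde U:=\operatorname{Spec}_U\bigoplus_{(a,b)\in\Z\times\Z^r}\OO_U\Bigl(\Bigl\lfloor aF+\sum\frac{b_i}MF_i\Bigr\rfloor\Bigr)$$
is smooth, and the function $y$ given by $1\in\OO_U(F)$ defines a smooth divisor $\widetilde F$.
\item For $T:=\mathbb G_m^{1+r}$, the stack $\mathcal F:=[\widetilde F/T]$ is the root stack of the smooth variety $F\cap U$, of order $m_l$ along the smooth disjoint divisors $D_l\cap U$.
\end{itemize}
The pullback of each $F_i$ to $\widetilde U$ is divisible by $M$.

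Apply Lemma \ref{lem-orbifold} to a component $G$ of a general fiber of $F\to Y'$, with boundary $B|_G$. Its preimage in $\mathcal F$ has trivial normal bundle. We obtain a nonconstant morphism $c\colon\PP^1\to\mathcal F$ that is contracted in $Y'$ and has $c^*T_{\mathcal F}$ nef. Put $e:=-F\cdot c$. This is a positive integer. The deformations of $c$ with the same properties pass through every point of a dense open subset of $F$.
\end{stepa}

\begin{stepa}
In this step we deform a germ $\gamma$ of type $(F,e)$ with $\gamma(0)$ general.

Choose $c$ through $\gamma(0)$. Let $R=\C\{u,s\}$ be the ring of convergent power series. Let $S\to\operatorname{Spec}R$ be the blow-up of the closed point, with exceptional curve $C$, and let $\Lambda$ be the strict transform of $\{s=0\}$. We view $c$ as a map from $C$ and $\gamma$ as a map from $\Lambda$, agreeing at $C\cap\Lambda$.

The $T$-torsor on $C$ defined by $c$ extends to a $T$-torsor $Q$ on $S$. On the smooth $S$-scheme $Z':=(Q\times\widetilde U)/T$, the function $y$ becomes a section of the pullback of $\OO_S(eC)$, because $F\cdot c=-e$. Let $\sigma$ be the canonical section of $\OO_S(C)$, and put
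$$Z:=\{(x,\lambda)\in Z'\times\mathbb G_m\mid y(x)=\lambda\sigma^e\}.$$
Then $Z\to S$ is smooth, because $\widetilde F$ is smooth.

The curve $c$ is a section of $Z'$ over $C$. We lift $\gamma$ to a section over $\Lambda$ with the same value at $C\cap\Lambda$. On $\Lambda$ the function $\lambda=y/\sigma^e$ is a unit, and we extend it by a constant on $C$. This gives a section of $Z$ over $\Lambda+C$. The pullback $\mathcal T$ of $T_{Z/S}$ to $C$ is an extension of $c^*T_{\mathcal F}$ by a trivial bundle, so it is nef. For $k\geq1$, the obstruction to extending the section from $\Lambda+kC$ to $\Lambda+(k+1)C$ lies in
$$H^1\bigl(C,\mathcal T\otimes\OO_C(-\Lambda-kC)\bigr)=H^1\bigl(\PP^1,\mathcal T(k-1)\bigr)=0.$$
By Grothendieck's existence theorem, $Z$ has a section over $S\times_R\widehat R$ with the prescribed restriction to $\Lambda$. The functor of such sections on $R$-algebras is locally of finite presentation. By Artin's theorem \cite{artin}, there is such a section over $S$.

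Its composition with $Z\to U\to X$ descends to a holomorphic map $g(u,s)$ near the origin of $\C^2$, and $g(u,0)$ is the given germ. For small $s\neq0$, the disc $g(\cdot,s)$ lifts to $U\setminus F$ and meets each $F_i$ with orders divisible by $M$. By induction, all its germs are smoothable. Corollary \ref{cor-limit} completes the proof.\qedhere
\end{stepa}
\end{proof}

\section{Degeneration of annuli}\label{sec-annuli}

This section contains the inequality on which both main theorems rest.

\begin{prop}\label{prop-key}
Let $X$ be an affine $\Q$-factorial klt variety of dimension $n$, and let $D$ be an effective Weil divisor on $X$. Suppose that positive multiples of $K_X$ and $D$ are principal. Let $F$ be a prime divisor over $X$, let $m\in\Z_{\geq0}$, and put $V:=m\cdot\ord_F$. Let $a,b>m/2$ be integers such that $e(F)$ divides $a+b-m$. Then there are integral valuations $v'$ and $v''$ centered on $X$ satisfying the following.
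\begin{enumerate}[\rm(i)]
\item $A_X(v')+A_X(v'')\leq A_X(V)+n$.
\item $v'\geq V/2$ and $v''\geq V/2$.
\item $A_X(v')\equiv aA_X(F)$ and $v'(D)\equiv a\ord_F(D)$ modulo $\Z$. The same holds for $v''$ with $b$ in place of $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a resolution $\mu\colon W\to X$ on which $F$ appears. Choose $\pi$ and $h$ as in Setup \ref{setup}. We require that $h$ vanishes on $D$, on $F$, and on the exceptional locus of $\mu$, and that the $\xi_l$ lift to $W$ and vanish along $F$.

Let $R$ be the divisor of $\omega:=dx_1\wedge\dots\wedge dx_n$ on $X$. It is effective and supported in $\{h=0\}$, and a multiple of it is principal. For a prime divisor $E$ on a smooth model, $\omega$ vanishes along $E$ to order $A_X(E)+\ord_E(R)-1$. In particular,
\begin{equation}\label{eq-int}
A_X(w)+w(R)\in\Z\quad\text{for every integral valuation }w.
\end{equation}

For small $\tau\in\C$, consider the curve $uv=\tau^2$, and put $z:=u+v$. Since $u^2-zu+\tau^2=0$, a holomorphic function on the preimage of an open set of the $z$-line is uniquely of the form $P_1(z)+P_2(z)u$. Let $C_\tau$ be the part of the curve with $|z|\leq1$. It is an annulus for $\tau\neq0$, and $C_0$ consists of two discs meeting at a node. The part over $\frac12\leq|z|\leq1$ consists of two sheets, which we call the \emph{collars}. We identify the collars for different $\tau$ by means of $z$. Put $p_\tau:=(\tau,\tau)$.

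\begin{stepb}
In this step we construct a degenerating sequence of annuli.

Choose a general point $o\in F$ and coordinates $y_1,\dots,y_n$ on $W$ at $o$ with $F=\{y_1=0\}$. Put $\gamma(\zeta):=\mu(\zeta,0,\dots,0)$ and $M:=a+b-m$. For real $\tau>0$, define
$$\varphi_\tau(u):=\epsilon\,\frac{(u-\tau)^m\,(u+\tau^{\alpha})^M}{u^b},\qquad \alpha:=\frac{2b-m}M\in(0,2),$$
where $\epsilon>0$ is small and fixed. As $\tau\to0$, this function converges to $\epsilon u^a$ on one sheet over $\frac12\leq|z|\leq2$, and to $\pm\epsilon v^b$ on the other. By the maximum principle, $\gamma\circ\varphi_\tau$ is defined for $|z|\leq2$.

This map meets $\{h=0\}$ at most at $u=\tau$ and $u=-\tau^\alpha$. At the second point its germ is smoothable by Theorem \ref{thm-smooth}. We apply Lemma \ref{lem-patch}, smoothing this germ and leaving the germ at $u=\tau$ undeformed. We obtain $\tau_k\to0$ and maps $f_k$ on the corresponding annuli, with the same limits as $\gamma\circ\varphi_\tau$ on the two sheets, such that:
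\begin{itemize}
\item[($*$)] $f_k$ maps every point other than $p_{\tau_k}$ to $X_{\reg}$. If $m=0$, it also maps $p_{\tau_k}$ to $X_{\reg}$. If $m>0$, it lifts near $p_{\tau_k}$ to a germ in $W$ that meets $F$ at $o$ with order $m$.
\end{itemize}
The flows of Setup \ref{setup} preserve ($*$).
\end{stepb}

\begin{stepb}
In this step we reduce to finitely many parameters.

Put $\nu:=(a+b)\ord_F(h)$. The norm of $h(f_k)$ is a function of $z$, and it converges to a unit times $z^\nu$. Let $q_k(z)\to z^\nu$ be its Weierstrass polynomial. Dividing the coefficients of $1$ and $u$ by $q_k$, write $\pi f_k=r_k+q_kQ_k$, where $r_k$ has degree less than $\nu$ in $z$. The coefficients of $r_k$ and $Q_k$ converge on $|z|\leq1$.

Choose $Q$ with polynomial coefficients close to those of $\lim Q_k$. The functions $q_k/h(f_k)$ are holomorphic, and they are uniformly bounded by the maximum principle. So by \eqref{eq-flow} we may replace $f_k$ by a map $f_k*t_k$ with
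$$\pi f_k=P_k:=r_k+q_kQ.$$
Let $\mathbb A$ be the vector space of all $P_1(z)+P_2(z)u$, where $P_1$ and $P_2$ are $\C^n$-valued polynomials of degree at most $d$. For every large $d$, the $P_k$ converge in $\mathbb A$ to some $P_\infty$. On the collars, $f_k$ converges to a map $f_\infty$ with values in $\{h\neq0\}$.

For $(\tau,P)$ near $(0,P_\infty)$, the restriction of $P$ to the collars has a unique lift $f$ to $X$ close to $f_\infty$. Embed $X$ in an affine space, and write each coordinate of $f$ in the basis $1,u$. Then $f$ extends to $C_\tau$ if and only if all negative Laurent coefficients vanish. This defines an analytic subset of $\C\times\mathbb A$, on which the extension depends holomorphically on $(\tau,P)$. Inside it, let $\mathcal M$ be the analytic subset defined by
$$(u\partial_u-v\partial_v)^l(g\circ f)(p_\tau)=0\qquad\text{for all }g\in\OO(X)\text{ and }0\leq l<V(g).$$
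For $\tau\neq0$, this says that $g\circ f$ vanishes to order at least $V(g)$ at $p_\tau$. We have $(\tau_k,P_k)\in\mathcal M$ for large $k$.

Winding numbers along the collars are constant. Hence, for every member of $\mathcal M$, the divisor $f^*R$ has degree
$$\rho:=(a+b)\ord_F(R).$$
For $\tau=0$, its degrees on the two branches are $a\ord_F(R)$ and $b\ord_F(R)$. The corresponding statements hold for $D$ and for $\operatorname{div}(h)$.
\end{stepb}

\begin{stepb}\label{sb3}
In this step we show that the fiber of $\mathcal M$ over $\tau_k$ has codimension at most $A_X(V)+\rho$ in $\mathbb A$ at $P_k$.

Let $p$ be a zero of $h(f_k)$, with local coordinate $\zeta$. Near $p$ we write $P_k=\chi(\zeta,g(\zeta))$ with $g$ a holomorphic map to $\C^n$, as follows.
\begin{itemize}
\item If $p=p_{\tau_k}$ and $m>0$, let $\chi(\zeta,y):=\pi\mu(\zeta^my_1,y_2,\dots,y_n)$.
\item Otherwise $f_k(p)\in X_{\reg}$, and we let $\chi$ be $\pi$ in local coordinates on $X$.
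\end{itemize}
Let $e_p$ be the order of $\det(\partial\chi/\partial y)$ along $g$. In the first case $e_p=A_X(V)+V(R)$, and in the second $e_p=\ord_p(f_k^*R)$. Thus $\sum_pe_p=A_X(V)+\rho$.

Consider $g'\mapsto\chi(\cdot,g')$ on the Banach space of bounded holomorphic maps from a small disc about $p$ to $\C^n$. Its differential at $g$ is injective, with closed image of codimension $e_p$. So it maps a neighborhood of $g$ onto a submanifold of codimension $e_p$. Requiring $P$ to lie in all these submanifolds imposes $\sum e_p$ holomorphic equations near $P_k$. For a solution $P$, the local lifts glue with the unique nearby lift on the rest of the annulus. The resulting map has the required contact at $p_{\tau_k}$, so $(\tau_k,P)\in\mathcal M$. This proves the bound.
\end{stepb}

\begin{stepb}\label{sb4}
In this step we pass to the limit.

After taking a subsequence, the bound of Step \ref{sb3} holds on a single irreducible component $\mathcal N$ of $\mathcal M$. This component is not contained in $\{\tau=0\}$. By upper semicontinuity of fiber dimension, $\mathcal N\cap\{\tau=0\}$ has a component $\mathcal Z$ of codimension
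$$c\leq A_X(V)+\rho\quad\text{in }\mathbb A.$$

Call a member of $\mathcal N$ \emph{clean} if $\tau\neq0$ and $f$ maps $C_\tau\setminus\{p_\tau\}$ into $X_{\reg}$. The members near $(\tau_k,P_k)$ are clean. Indeed, if $m>0$, then $h(f_k)$ has order exactly $V(h)$ at $p_{\tau_k}$, so no zero of $h(f)$ can split off from the marked point.

The preimage of $\operatorname{Sing}X$ in the total family is analytic and finite over $\mathcal N$. By the preceding paragraph, every component of it that dominates $\mathcal N$ lies in the section $p_\tau$. Hence the clean members are dense in $\mathcal N$.

Replace $\mathcal Z$ by a small connected open subset of its smooth locus. We may assume that the zeros of $h(f)$ on $C_0$ other than the node form disjoint holomorphic sections $H_1,\dots,H_l$ over $\mathcal Z$, where $l\leq\nu$. Let $H'$ and $H''$ be the constant sections given by the origins of the two branches. Each section $H$ is a smooth divisor in a copy of $\mathcal Z\times(\text{disc})$. For $g\in\OO(X)$, define
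$$v_H(g):=\ord_H(g\circ f).$$
We denote these functions by $v_1,\dots,v_l,v',v''$.
\end{stepb}

\begin{stepb}\label{sb5}
In this step we prove that every $v_H$ is an integral valuation, and that
\begin{equation}\label{eq-count}
\sum_H\bigl(A_X(v_H)+v_H(R)\bigr)\leq c+n+l.
\end{equation}

Fix $P\in\mathcal Z$. Near $H$, let $\zeta$ be the coordinate on the branch minus its value on $H$. Write $\beta:=\pi f$ as a function of $\zeta$ and of coordinates on $\mathcal Z$. At $P$, let $L_H\subset\C\{\zeta\}^n$ be the submodule generated by $\zeta\partial_\zeta\beta$ and by the derivatives of $\beta$ along $\mathcal Z$ at fixed $\zeta$. Let $\lambda_H$ be its colength.

Restriction to the two branches embeds $\mathbb A$, with codimension $n$, in the space $\mathbb B$ of pairs of $\C^n$-valued polynomials of degrees at most $d+1$ and $d$. Let $T_0\subset T_P\mathcal Z$ be the subspace along which $H_1,\dots,H_l$ do not move to first order. Then $T_0$ has codimension at most $\kappa:=c+n+l$ in $\mathbb B$, and it maps to zero in $\bigoplus_H\C\{\zeta\}^n/L_H$.

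The numbers $\kappa$ and $l$ are bounded independently of $d$. So we may assume that $d$ was chosen large enough for $\mathbb B$ to surject onto $\bigoplus_H(\C\{\zeta\}/\zeta^{\kappa+1})^n$. Then the colengths of the modules $L_H+\zeta^{\kappa+1}\C\{\zeta\}^n$ sum to at most $\kappa$. By Nakayama's lemma, $L_H\supset\zeta^\kappa\C\{\zeta\}^n$, and therefore $\sum_H\lambda_H\leq\kappa$.

In particular, $f$ is generically a submersion on $\mathcal Z\times(\text{disc})$, so $v_H$ is a valuation centered on $X$. The coefficients of $f^*\omega$, as a section of $\Omega^n(\log H)$, are the maximal minors of the generators of $L_H$. Hence this section has order at most $\lambda_H$ along $H$.

Suppose that $v_H$ is nontrivial. At general points of $H$, the map $f$ lifts to any smooth projective birational model $W'$ over $X$. Thus $v_H(\operatorname{div}_{W'}\omega)\leq\lambda_H$. If the center of $v_H$ on $W'$ has codimension at least two, blowing it up raises the left side by at least one. After finitely many blow-ups the center is therefore a divisor $E=\{y=0\}$, and $v_H=k\cdot\ord_E$ for a positive integer $k$.

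At the generic point of $E$, the form $\omega$ is $y^{A_X(E)+\ord_E(R)}$ times a generator of $\Omega^n(\log E)$. Logarithmic forms pull back to logarithmic forms, so $A_X(v_H)+v_H(R)\leq\lambda_H$. This also holds when $v_H$ is trivial, and \eqref{eq-count} follows.
\end{stepb}

\begin{stepb}
In this final step we prove (i)--(iii).

Approximate a general member of $\mathcal Z$ by clean members. Their marked points tend to the node. So near the point $H_j$, for $1\leq j\leq l$, they take values in $X_{\reg}$, where $R$ and $D$ are Cartier. By the argument principle, $v_j(R)$ and $v_j(D)$ are integers. By \eqref{eq-int}, $A_X(v_j)$ is an integer. It is positive, because $v_j(h)>0$ and $X$ is klt.

Since $\sum_Hv_H(R)=\rho$ and $c\leq A_X(V)+\rho$, the inequality \eqref{eq-count} gives
$$A_X(v')+A_X(v'')+\sum_{j=1}^l\bigl(A_X(v_j)-1\bigr)\leq A_X(V)+n.$$
Every term of the last sum is nonnegative, so (i) holds.

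Counting degrees on the first branch gives $v'(R)\equiv a\ord_F(R)$ and $v'(D)\equiv a\ord_F(D)$ modulo $\Z$. The second branch is treated in the same way. With \eqref{eq-int}, this proves (iii).

Finally, let $g\in\OO(X)$ be nonzero. For $\tau\neq0$ we have $z-2\tau=(u-\tau)^2/u$. Hence, for members of $\mathcal N$ with $\tau\neq0$, the function
$$(g\circ f)^2/(z-2\tau)^{V(g)}$$
is holomorphic on $C_\tau$, and it is bounded by its values on the collars. Every member of $\mathcal Z$ is a limit of such members. So $(g\circ f)^2/z^{V(g)}$ is bounded on both branches of $C_0$. This gives $2v'(g)\geq V(g)$ and $2v''(g)\geq V(g)$, which is (ii).\qedhere
\end{stepb}
\end{proof}

\section{Main results and applications}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-round}]
Replace $(X,\Delta)$ by a $\Q$-factorial dlt modification, and shrink around the center of $v$. We may then assume that $X$ is affine, $\Q$-factorial and klt, and that a multiple of $K_X$ is principal. If $w\geq v$, then $w(\Delta)\geq v(\Delta)$. Since $A_{X,\Delta}(w)=A_X(w)-w(\Delta)$, we may assume that $\Delta=0$.

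By Proposition \ref{prop-key}, for every nontrivial integral valuation $V$ there is an integral valuation $V'\geq V/2$ with
\begin{equation}\label{eq-half}
A_X(V')-n\leq\tfrac12\bigl(A_X(V)-n\bigr).
\end{equation}
Let $v$ have weights $\alpha_l$ on a log resolution. Let $V_k$ be the monomial valuation with weights $\lceil2^k\alpha_l\rceil$. It is integral and satisfies $V_k\geq2^kv$. Moreover $A_X(V_k)\leq2^kA_X(v)+C$, with $C$ independent of $k$.

Applying \eqref{eq-half} $k$ times, we obtain an integral valuation $w_k\geq v$ with
$$A_X(w_k)\leq A_X(v)+n+2^{-k}C.$$
The log discrepancies of integral valuations on $X$ have a common denominator. Hence $A_X(w_k)\leq A_X(v)+n$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flips}]
Let $S\subset\R$ be the set of all limits $\lim_kA_{j_k}(w_k)$, where $j_k\to\infty$ and the $w_k$ are integral valuations with $A_{j_k}(w_k)\leq n/2$. We show that $S$ is uncountable, and that it would be countable if the theorem failed.

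Choose $N\in\Z_{>0}$ such that $N\Delta_0$ is integral. By Lemma \ref{lem-shokurov}, there are $j_k\to\infty$ and prime divisors $F_k$ such that the order $r_k$ of $NA_{j_k}(F_k)$ in $\R/\Z$ tends to infinity.

Apply Proposition \ref{prop-key} on a suitable affine open subset of a small $\Q$-factorialization of $X_{j_k}$. We take $F=F_k$, $m=0$, and $D$ the strict transform of $N\Delta_{j_k}$. The integer $a>0$ is arbitrary, and $b$ is chosen so that $a+b$ is divisible by $r_ke(F_k)$. One of the two resulting valuations, say $w$, satisfies
$$A_{j_k}(w)\leq\frac n2\qquad\text{and}\qquad NA_{j_k}(w)\equiv\pm aNA_{j_k}(F_k)\pmod\Z.$$
As $a$ varies, $aNA_{j_k}(F_k)$ runs through $\frac1{r_k}\Z/\Z$. Hence, for every $x\in\R/\Z$, there is $s\in S$ with $Ns\equiv\pm x$. Thus $S$ is uncountable.

We next parametrize the relevant valuations by a countable compact space. Fix a log resolution $W$ of $(X_0,\Delta_0)$. Since the pair is klt, there is an integer $C$ such that $A_W(w)\leq C$ whenever $A_0(w)\leq n/2$. The function $A_i-A_W$ is the order of a $\Q$-Cartier divisor on a common resolution of $W$ and $X_i$. So there are nonzero ideals $\mathfrak a_i,\mathfrak b_i\subset\OO_W$ and $m_i\in\Z_{>0}$ with
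\begin{equation}\label{eq-ideals}
A_i(w)=A_W(w)+\frac{w(\mathfrak a_i)-w(\mathfrak b_i)}{m_i}.
\end{equation}
Choose a countable algebraically closed field over which $W$ and all these ideals are defined. Let $J_q$ and $J_\infty$ be the jet schemes and the arc scheme of $W$ over that field.

Let $\mathcal K\subset J_\infty$ be the set of points whose image in every $J_q$ has codimension at most $C$. It is closed in the constructible topology, and hence compact in that topology. For a point of $\mathcal K$, these codimensions are nondecreasing in $q$, so they stabilize. The point is therefore the generic point of the preimage of a subvariety of some $J_q$. It follows that $\mathcal K$ is countable. It also follows that the order of each $\mathfrak a_i$ and $\mathfrak b_i$ is a finite, locally constant function on $\mathcal K$.

By \cite[\S2]{elm}, an integral valuation $w$ is the order of vanishing along the generic arc of an irreducible cylinder of codimension $A_W(w)$. If $A_0(w)\leq n/2$, this arc defines a point $\gamma_w\in\mathcal K$. By \eqref{eq-ideals}, there are locally constant functions $\overline A_i$ on the countable compact space $\{0,\dots,C\}\times\mathcal K$ such that
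$$A_i(w)=\overline A_i\bigl(A_W(w),\gamma_w\bigr).$$

Now suppose that the theorem fails. Then for each $\delta>0$ there is $i$ such that $A_j(E)<A_i(E)+\delta$ whenever $j>i$ and $A_j(E)\leq n/2$. If $w=m\cdot\ord_E$ and $A_j(w)\leq n/2$, then $m\leq C$. Hence
$$A_i(w)\leq A_j(w)\leq A_i(w)+C\delta.$$
Let $s=\lim A_{j_k}(w_k)\in S$, and let $\eta$ be a cluster point of the sequence $(A_W(w_k),\gamma_{w_k})$. For each fixed $i$, we have $A_i(w_k)=\overline A_i(\eta)$ for infinitely many $k$. So $\overline A_i(\eta)\leq s$ for all $i$, and $s\leq\overline A_i(\eta)+C\delta$ for the index $i$ attached to $\delta$. Therefore $s=\sup_i\overline A_i(\eta)$. There are only countably many $\eta$, so $S$ is countable. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
Scale a divisorial valuation $v$ so that $A_{X,\Delta}(v)=M-n$. Let $w=m\cdot\ord_E$ be given by Theorem \ref{thm-round}. Then $A_{X,\Delta}(E)\leq A_{X,\Delta}(w)\leq M$, and
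$$\frac{\Phi(\ord_E)}{A_{X,\Delta}(E)}=\frac{\Phi(w)}{A_{X,\Delta}(w)}\geq\frac{\Phi(v)}M=\Bigl(1-\frac nM\Bigr)\frac{\Phi(v)}{A_{X,\Delta}(v)}.$$
Taking the supremum over $v$ proves the corollary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-finite}]
Apply Corollary \ref{cor-threshold} on $Y$, with $M=n+1$ and $\Phi(v)=v(\psi_*G)$. We get $\ord_E(\psi_*G)\leq(n+1)C\,A_Y(E)$ for all $E$.

Given an effective $\R$-divisor $L'$, choose $k>0$ and $L''\geq0$ with $kL\sim_\R L'+L''$. For $G'\in|L'|_\R$ we have $\frac1k(G'+L'')\in|L|_\R$. So $(Y,2\alpha\psi_*G')$ is klt whenever $2\alpha k(n+1)C<1$, and Theorem \ref{thm-hashizume} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-size}]
Suppose that the sequence is infinite. By Theorem \ref{thm-flips}, $\prod_{j\geq i}(1+\theta_j)\geq1+2\delta/n$ for every $i$. Hence $\sum\theta_i$ diverges.
\end{proof}

\section{Rounding versus full termination}\label{sec-exam}

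We close by marking the limits of the results.

\begin{exam}
The constant $n$ in Theorem \ref{thm-round} cannot be lowered. On $\C^n$, take $v=\epsilon\cdot\ord_0$. An integral valuation $w\geq v$ is centered at the origin, so $A(w)\geq n=A(v)+n(1-\epsilon)$.

The effectivity of $\Delta$ is also necessary. On $\C$ with $\Delta=-M\cdot\{0\}$, rounding the same $v$ costs at least $(M+1)(1-\epsilon)$.
\end{exam}

\begin{rem}
The log discrepancy of a fixed divisor can increase by $\delta$ only finitely many times while staying at most $n/2$. So, by Theorem \ref{thm-flips}, an infinite sequence of flips must move infinitely many distinct divisors of log discrepancy less than $n/2$, each by at least a fixed amount.

Full termination for klt pairs with rational boundary is equivalent to excluding this behavior. It is excluded by \cite{hashizume} when $\Delta$ or $K_X+\Delta$ is big. We do not know how to exclude it in general.
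\end{rem}

\end{document}
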